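\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\cop}{\mbox{\rm Copeland$^{\alpha}$}}
\newcommand{\ACu}{AC$_{\rm u}$}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\score}{\mathit{score}}
\newcommand{\row}{\mathit{row}}

\title{A Short Proof of the Control Classification for Copeland Voting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
In electoral control, a chair tries to change who wins an election by
adding, deleting, or partitioning candidates or voters. Faliszewski,
Hemaspaandra, Hemaspaandra, and Rothe determined the complexity of all
twenty-two standard control types for \cop\ voting, for every rational
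tie value $\alpha\in[0,1]$. We give a short, self-contained proof of their
entire classification, for rational and irrational voters and in both
winner models. All our reductions start from one elementary gap version of
hitting set, and none depends on $\alpha$, the winner model, or the
tie-handling rule. One voter profile settles all eight types of voter
control. Three small matrices and one partition gadget settle the seven
hard types of candidate control.
\end{abstract}

\section{Introduction}

The organizer of an election, usually called the chair, can often affect
its result without altering any ballot, by deciding who runs, who votes, or
how the election is split into rounds. Bartholdi, Tovey, and
Trick~\cite{btt} asked how hard it is to find such an action that makes a
given candidate win (\emph{constructive} control). Hemaspaandra,
Hemaspaandra, and Rothe~\cite{hhr} asked the same about keeping a given
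candidate from winning (\emph{destructive} control).

In \cop\ voting, a candidate earns one point per pairwise victory and
$\alpha$ points per pairwise tie. Faliszewski et al.~\cite{source},
extending their work on $\alpha\in\{0,1\}$~\cite{aaai}, classified all
standard control problems for these systems. In particular, every
constructive one is NP-hard when $0<\alpha<1$. Most proofs are omitted
from~\cite{source}, and the only complete proof of the classification that
we know is in the journal version~\cite{jair}. Betzler and
Uhlmann~\cite{bu}, Chen et al.~\cite{cfnt}, and Yang~\cite{yang} later gave
other reductions for individual adding and deleting problems, in
parameterized or restricted settings.

Much of the work in the known proof goes into arranging exact scores and
handling ties. The reductions in~\cite{source} use a lemma that prescribes
scores by means of quadratically many padding candidates, and they are
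adjusted to the winner model and to the tie-handling rule. There, the
arguments for deleting voters and for ties-eliminate partition of
candidates exclude $\alpha=1$. For the latter problem, \cite{jair} still
has two substantially different proofs, one for $\alpha=1$ and one for
$\alpha<1$.

Our hardness proofs need none of these case distinctions, and no lemma
that prescribes scores. They rest on three ideas.
\begin{enumerate}
\item We create a gap before building any election: either $k$ elements hit
every set twice, or no $k+1$ elements hit every set even once. The chair's
favorite can then either win alone or not win at all.
\item For partition of candidates, we add a rival who outscores the favorite
in every subelection containing both. The chair must eliminate this rival in
the first round, and so one argument covers all four variants.
\item For voter control, we build one profile in which, on negative
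instances, a fixed rival wins alone whatever the chair does. This treats
constructive and destructive control together. Adding voters then follows
from deleting voters by reversing ballots.
\end{enumerate}
We keep several devices from~\cite{source,jair} and credit them where they
are used. The polynomial-time algorithms were already simple and are
essentially those of~\cite{jair}. We prove them correct so that no part of
the classification is assumed. The only outside result we use is the
NP-hardness of vertex cover.

\section{Preliminaries}\label{sec:prelims}

An election $(C,V)$ has a finite candidate set $C$ and a finite collection
$V$ of voters. A \emph{rational} voter ranks $C$ linearly. An
\emph{irrational} voter picks one candidate from each pair, with no
consistency requirement. Candidate $a$ \emph{defeats} $b$ if more voters
prefer $a$ to $b$ than $b$ to $a$. If neither defeats the other, they
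\emph{tie}.

\begin{definition}[\cite{aaai,source}]
Fix a rational $\alpha\in[0,1]$. Let $s(a,b)$ be $1$, $\alpha$, or $0$
according as $a$ defeats, ties with, or is defeated by $b$. For
$a\in T\subseteq C$, put $\score_T(a)=\sum_{b\in T-\{a\}}s(a,b)$. The \cop\
winners of $(T,V)$ are the members of $T$ with the highest score.
\end{definition}

When $V$ is fixed, we speak simply of the subelection $T$. A
\emph{Condorcet winner}, that is, a candidate who defeats all others, is the
unique winner for every $\alpha$.

Each control problem has the following form.
\begin{description}
\item[Name:] CC$\Phi$ (constructive) and DC$\Phi$ (destructive), where
$\Phi$ is one of the types listed below.
\item[Given:] An election $(C,V)$, a candidate $p\in C$, and the budget
$\ell$ and the pool of further candidates or voters, if $\Phi$ calls for
them.
\item[Question:] Is there an action of type $\Phi$ after which $p$ is a
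winner (CC), or is not a winner (DC)?
\end{description}
This is the \emph{nonunique-winner model}. In the \emph{unique-winner
model}, read ``the unique winner'' for ``a winner.'' The actions are these.
\begin{itemize}
\item AC, AV: add at most $\ell$ candidates (called \emph{spoilers}),
respectively voters, from the pool. \ACu\ is AC without a budget.
\item DC, DV: delete at most $\ell$ candidates other than $p$, respectively
at most $\ell$ voters.
\item PC: split $C$ into $C_1$ and $C_2$. The survivors of $(C_1,V)$ meet
all of $C_2$ in a final.
\item RPC: split $C$ into $C_1$ and $C_2$. The survivors of $(C_1,V)$ and
$(C_2,V)$ meet in a final.
\item PV: split $V$ into $V_1$ and $V_2$. The survivors of $(C,V_1)$ and
$(C,V_2)$ meet in a final.
\end{itemize}
Parts may be empty, and all of $V$ votes in the final. Under the rule TP
(ties promote), all winners of a first-round subelection survive. Under TE
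(ties eliminate), only a unique winner does.

A system is \emph{susceptible} to a control type if, in some instance, the
chair's goal fails initially but holds after some action. A susceptible
system is \emph{vulnerable} if the control problem is in P, and
\emph{resistant} if it is NP-hard.

For candidate control we describe an election just by saying who defeats
whom. McGarvey's method~\cite{mcg} supplies rational voters in polynomial
time: for each desired defeat of $b$ by $a$, list the other candidates as
$c_1,\dots,c_m$ and take the two votes $a>b>c_1>\dots>c_m$ and
$c_m>\dots>c_1>a>b$, which cancel on every other pair. A \emph{ring of
degree $j$} consists of $2j+1$ candidates on a circle, each defeating the
next $j$. Each member thus has $j$ victories, $j$ defeats, and no ties
within the ring.

The vertex cover problem asks, given a graph $G$ and an integer $t$, whether
some set of at most $t$ vertices meets every edge. It is
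NP-hard~\cite{karp}. Discarding trivial inputs, we assume that $G$ has an
edge and that $1\le t<|V(G)|$. The usual trick of taking disjoint copies
gives the gap that we need.

\begin{lemma}\label{lem:gap}
From $(G,t)$ one can compute in polynomial time an $n$-element set $X$, a
nonempty family $\calS$ of four-element subsets of $X$, and an integer $k$
with $4\le k\le n-4$, such that the following hold.
\begin{description}
\item[Positive case:] If $G$ has a vertex cover of size at most $t$, then
some $Y\subseteq X$ with $|Y|=k$ satisfies $|Y\cap S|\ge2$ for all
$S\in\calS$. We call such a $Y$ a \emph{witness}.
\item[Negative case:] Otherwise, every $Y\subseteq X$ with $|Y|\le k+1$ is
disjoint from some $S\in\calS$.
\end{description}
\end{lemma}

\begin{proof}
Let $G'$ consist of four disjoint copies of $G$. Let $X$ be its vertex set,
let $\calS$ consist of all unions of two disjoint edges of $G'$, and let
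$k=4t$. In the positive case $G'$ has a vertex cover of size exactly $k$,
and it is a witness. In the negative case every vertex cover of $G'$ has at
least $k+4$ vertices. So if $|Y|\le k+1$, then $Y$ misses some edge $e$, and
$Y\cup e$ misses some edge $f$. Hence $Y$ misses $e\cup f\in\calS$.
\end{proof}

From now on, $X$, $n$, $\calS$, and $k$ are as in Lemma~\ref{lem:gap}.

\section{Control}

\subsection{Overview of Results}\label{sec:overview}

We prove the main theorem of Faliszewski et al.\ in full.

\begin{theorem}[{\cite[Theorem 3.1]{source}}]\label{thm:main}
Table~\ref{tab:main} gives the resistances and vulnerabilities of \cop\ for
every rational $\alpha\in[0,1]$. It holds in either winner model, whether
or not irrational voters are allowed.
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|l|}
\hline
 & \multicolumn{2}{c|}{Constructive} & Destructive & \\
\cline{2-4}
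Control type & $\alpha\in\{0,1\}$ & $0<\alpha<1$ & $0\le\alpha\le1$ & Theorems\\
\hline
\ACu & V & R & V & \ref{thm:dest}, \ref{thm:acu-easy}, \ref{thm:acu}\\
AC & R & R & V & \ref{thm:dest}, \ref{thm:ac}\\
DC & R & R & V & \ref{thm:dest}, \ref{thm:dc}\\
RPC-TP, RPC-TE, PC-TP, PC-TE & R & R & V & \ref{thm:dest}, \ref{thm:pc}\\
\hline
AV, DV & R & R & R & \ref{thm:avdv}\\
PV-TP, PV-TE & R & R & R & \ref{thm:pv}\\
\hline
\end{tabular}
\caption{Control of \cop. R means resistant and V means vulnerable.}
\label{tab:main}
\end{table}

Each resistance proof turns $(X,\calS,k)$, in polynomial time, into a
control instance with rational voters and a candidate $p$ who is initially
not a winner. We then show that
\begin{itemize}
\item in the positive case, some action makes $p$ the unique winner, and
\item in the negative case, no action makes $p$ a winner.
\end{itemize}
This gives both susceptibility and NP-hardness of constructive control, in
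both winner models. For voter control there is also a candidate $q$ who is
the unique winner initially and, in the negative case, after every action.
Taking $q$ as the distinguished candidate gives the destructive results.

Rational voters are a special case of irrational ones, and our algorithms
use only the numbers $s(a,b)$. So irrational voters need no separate
treatment.

\subsection{Candidate Control}

We begin with the vulnerability results. As in~\cite{source,jair}, they
follow from the additivity of scores: the \emph{lead} of $p$ over another
candidate $c$ in a subelection $T$ is
\begin{equation}\label{eq:lead}
\score_T(p)-\score_T(c)
=s(p,c)-s(c,p)+\sum_{x\in T-\{p,c\}}\bigl(s(p,x)-s(c,x)\bigr).
\end{equation}

\begin{theorem}\label{thm:dest}
For $0\le\alpha\le1$, \cop\ is vulnerable to all seven types of destructive
candidate control.
\end{theorem}

\begin{proof}
For susceptibility, reverse one defeat in a ring of degree $2$. The scores
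become $3,2,2,2,1$, and the unique winner $p$ is defeated by some $c$. So
$p$ stops winning if we delete all but $p$ and $c$, or choose
$C_1=\{p,c\}$, or add $c$ to the election $\{p\}$.

For adding and deleting, the chair needs $p$'s lead over some $c$ to be
negative (nonpositive, in the unique-winner model). Try each $c$, first
adding $c$ at the cost of one unit of budget if $c$ is a spoiler. To
minimize~\eqref{eq:lead}, add the spoilers with negative summands, or delete
the candidates with positive summands, in order of decreasing absolute value
while the budget lasts.

Now consider partition. If $p$ is a Condorcet winner, the chair fails. If
$p$ is not a winner of some $T\ni p$, which the deletion algorithm detects
with budget $|C|$, then $C_1=T$ succeeds. In the remaining case, $p$ is a
winner of every $T\ni p$. So $p$ is undefeated, and the set $N$ of
candidates who tie with $p$ has a member $c$. Under TE, $C_1=\{p,c\}$
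succeeds. Under TP, $p$ is always a winner of the final, so the chair fails
in the nonunique-winner model. In the unique-winner model the chair
succeeds, for both PC-TP and RPC-TP, as follows.

If $\alpha<1$, any two members of $N$ tie, since otherwise one of them would
score $1+\alpha>2\alpha$ in their three-candidate subelection with $p$. So
$C_2=N$ produces the final $N\cup\{p\}$, in which everyone wins. If
$\alpha=1$, the winners of any $T\ni p$ are the candidates undefeated in
$T$. Take $C_2=\{c\}$. Either $c$ is undefeated in the final, or some
survivor $u\ne p$ of $C_1$ defeats $c$, and then $u$ is undefeated in the
final.
\end{proof}

\begin{theorem}\label{thm:acu-easy}
For $\alpha\in\{0,1\}$, \cop\ is vulnerable to CC\ACu.
\end{theorem}

\begin{proof}
The positive instances in the proof of Theorem~\ref{thm:ac} show
susceptibility. Here $s(p,x)\in\{0,1\}$. The summand of $x$
in~\eqref{eq:lead} is nonpositive if $s(p,x)=0$ and nonnegative if
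$s(p,x)=1$. Dropping spoilers of the first kind preserves success, so it
suffices to search among subsets of the set $A$ of spoilers of the second
kind.

If adding all of $A$ succeeds, accept. Otherwise $p$'s lead over some
$c\in C\cup A$ is too small, and it remains too small for every subset of
$A$ as long as $c$ takes part. So reject if $c\in C$, and otherwise remove
$c$ from $A$ and repeat.
\end{proof}

We turn to resistance. The next lemma lets us write a reduction as a matrix.
It isolates the way a ring is used as padding in the CCDC proof
of~\cite{source}.

\begin{lemma}\label{lem:matrix}
Let $M$ be a matrix with entries in $\{0,\alpha,1\}$, whose rows and columns
are indexed by disjoint sets $K$ and $L$. One can build in polynomial time
an election on $K\cup L\cup Z$, where $Z$ is a set of new candidates, such
that the following hold in every subelection $T$ that meets $K$.
\begin{enumerate}
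\item[(a)] Up to a common additive constant, the score of each
$c\in T\cap K$ is $\row(c)=\sum_{x\in T\cap L}M_{c,x}$.
\item[(b)] If $Z\subseteq T$, then all winners of $T$ belong to $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z$ be a ring of degree $m=|K|+|L|$. Let all of $K$ defeat all of $Z$,
and let all of $Z$ defeat all of $L$. Contests within $K$ and within $L$ are
ties, and $s(c,x)=M_{c,x}$ for $c\in K$ and $x\in L$. Then (a) holds with
the constant $\alpha(|T\cap K|-1)+|T\cap Z|$. If $Z\subseteq T$, then
members of $K$ score at least $2m+1$, members of $Z$ at most $m+|L|\le2m$,
and members of $L$ less than $m$.
\end{proof}

We apply the lemma to the three matrices below. The label $S$ stands for one
row per set in $\calS$, and the label $x$ for one column per element of $X$.
The bracket $[P]$ is $1$ if $P$ holds and $0$ otherwise.
\[
\begin{array}[t]{c|cc}
M_1 & x & u\\ \hline
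p & 1 & 0\\
S & [x\notin S] & 1
\end{array}
\qquad\quad
\begin{array}[t]{c|ccc}
M_2 & x & u & w_1,\dots,w_{k+1}\\ \hline
p & \alpha & 0 & 1\\
S & \alpha\,[x\notin S] & \alpha & 1\\
b & 1 & 0 & \alpha
\end{array}
\qquad\quad
\begin{array}[t]{c|cc}
M_3 & x & u_1,u_2,u_3\\ \hline
p & 0 & 1\\
S & [x\in S] & 0
\end{array}
\]
The matrices $M_2$ and $M_3$ are gap versions of the CC\ACu\ and CCDC
reductions of~\cite{source}.

\begin{theorem}\label{thm:ac}
For $0\le\alpha\le1$, \cop\ is resistant to CCAC.
\end{theorem}

\begin{proof}
Use $M_1$, with spoiler set $X$ and budget $k$. After $Y\subseteq X$ is
added, $\row(p)-\row(S)=|Y\cap S|-1$. So adding a witness makes $p$ the
unique winner. If $Y$ misses some $S$, then $p$ is not a winner. This
happens for $Y=\emptyset$ and, in the negative case, for every $Y$ within
the budget.
\end{proof}

\begin{theorem}\label{thm:acu}
For $0<\alpha<1$, \cop\ is resistant to CC\ACu.
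\end{theorem}

\begin{proof}
Use $M_2$, with spoiler set $X$. After $Y\subseteq X$ is added,
\[
\row(p)-\row(S)=\alpha\,(|Y\cap S|-1),\qquad
\row(p)-\row(b)=(1-\alpha)(k+1-|Y|).
\]
For a witness, all these differences are positive. If $p$ is a winner, they
are all nonnegative, so $Y$ meets every $S$ and $|Y|\le k+1$. This is
impossible if $Y=\emptyset$ or if we are in the negative case.
\end{proof}

\begin{theorem}\label{thm:dc}
For $0\le\alpha\le1$, \cop\ is resistant to CCDC. More precisely, the
election built from $M_3$ has these properties. In the positive case,
deleting a witness makes $p$ the unique winner. In the negative case, no
deletion of at most $k+1$ candidates makes $p$ a winner.
\end{theorem}

\begin{proof}
Initially $\row(p)=3$ and $\row(S)=4$ for all $S$. Deleting a witness leaves
$\row(p)=3$ and makes $\row(S)\le2$ for all $S$. In the negative case, let a
set $D$ of at most $k+1$ candidates be deleted. Form $Y$ from $D\cap X$ by
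adding one element of each set in $D\cap\calS$. Then $|Y|\le k+1$, so $Y$
misses some $S$. Neither $S$ nor any of its elements was deleted, and so
$\row(S)=4>3\ge\row(p)$. Resistance follows by taking the budget to be $k$.
\end{proof}

The next proof treats all four partition problems together. Its cyclic
arrangement of $C$, $z$, and $H$ comes from the run-off construction
of~\cite{source}. What we add is the rival $r$.

\begin{theorem}\label{thm:pc}
For $0\le\alpha\le1$, \cop\ is resistant to CCRPC-TP, CCRPC-TE, CCPC-TP, and
CCPC-TE.
\end{theorem}

We use the following construction and observation.

\begin{construction}\label{con:pc}
Let $C$ be the candidate set of the election built from $M_3$. Add a ring
$H$ of degree $k+4$ and two candidates $r$ and $z$, with these results:
\begin{enumerate}
\item every member of $H\cup\{r\}$ defeats every member of $C$;
\item every member of $C\cup\{r\}$ defeats $z$;
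\item $z$ defeats every member of $H$;
\item exactly $k+2$ members of $H$ defeat $r$, and $r$ defeats the others.
\end{enumerate}
\end{construction}

\begin{observation}\label{obs:defeats}
The new candidates have no ties. Hence, in any subelection, a new candidate
outscores every candidate who suffers more defeats there.
\end{observation}

\begin{proof}[Proof of Theorem~\ref{thm:pc}]
In Construction~\ref{con:pc}, $p$ is defeated by $r$ and by everyone who
defeats $r$. So $r$ outscores $p$ in every subelection containing both. In
particular, $p$ is initially not a winner.

In the positive case, take a witness $Y$, and let
$C_1=H\cup\{r,z\}\cup Y$ and $C_2=C-Y$. In $C_1$, candidate $z$ suffers
$k+1$ defeats, $r$ suffers $k+2$, and all others suffer at least $k+4$. So
$z$ is the unique winner of $C_1$. By Theorem~\ref{thm:dc}, $p$ is the
unique winner of $C_2$. The final is $\{p,z\}$ for RPC and $C_2\cup\{z\}$
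for PC. Since all of $C_2$ defeats $z$, either final has $p$ as its unique
winner.

Conversely, suppose that $p$ is a winner of the final, in any of the four
variants. Then $r$ is eliminated in a first-round subelection $O$, and
$p\notin O$. Let $T$ be the other first-round subelection for RPC, and the
final for PC. In both cases $p$ is a winner of $T$, $r\notin T$, and $T$
contains every candidate outside $O$.

We claim that $j=|T\cap H|$ is at most $1$. Otherwise some $h\in T\cap H$
defeats another member of $T\cap H$. In $T$, this $h$ is defeated by at most
$j-2$ members of $H$ and possibly by $z$, while $p$ suffers at least $j$
defeats. So $h$ outscores $p$, a contradiction.

Thus $O$ lacks at most one member of $H$, and every candidate in
$O-\{r,z\}$ suffers at least $k+3$ defeats in $O$. Candidate $r$ suffers at
most $k+2$, yet is not the unique winner of $O$. By
Observation~\ref{obs:defeats}, $z$ must belong to $O$ and suffer at most
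$k+2$ defeats there. That is, $1+|O\cap C|\le k+2$, and so $T$ lacks at most
$k+1$ members of $C$. Finally, each new candidate has the same result
against all members of $C$, so $p$, being a winner of $T$, is a winner of
$T\cap C$. By Theorem~\ref{thm:dc}, we are not in the negative case.
\end{proof}

\subsection{Voter Control}

Encoding a covering problem with one voter per choice and one candidate per
constraint is standard in the study of control~\cite{btt,jair}. So is the
use of an extra bloc of voters to carry the second half of a partition. The
point of the following profile is that it serves for all eight problems and
all $\alpha$.

\begin{construction}\label{con:voters}
Let $R$ contain two candidates for each $S\in\calS$, called the copies of
$S$. For $x\in X$, let $R_x$ consist of the copies of the sets that contain
$x$. Let $C=\{p,q,q',d\}\cup R$. The collection $V$ has the following $2n+2$
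voters, where the members of a set are listed in any order.
\[
\begin{array}{lll}
\text{Type 1:} & \text{one voter for each } x\in X, & q>q'>R-R_x>p>R_x>d;\\
\text{Type 2:} & k-1 \text{ voters}, & p>q>q'>R>d;\\
\text{Type 3:} & 2 \text{ voters}, & R>p>q>q'>d;\\
\text{Type 4:} & n-k+1 \text{ voters}, & d>q>q'>R>p.
\end{array}
\]
For $Y\subseteq X$, let $W_Y$ consist of the type-1 voters for the elements
of $Y$ and all voters of types 2 and~3.
\end{construction}

\begin{lemma}\label{lem:voters}
\begin{enumerate}
\item[(a)] If $Y$ is a witness, then $p$ is the Condorcet winner of
$(C,W_Y)$.
\item[(b)] In the negative case, if $W\subseteq V$ has at least $2k$ voters
and $q$ defeats $d$ in $(C,W)$, then $q$ is the unique winner of $(C,W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Of the $2k+1$ voters in $W_Y$, the $k+1$ of types 2 and 3 prefer $p$ to
$q$, $q'$, and $d$. Moreover, $k-1+|Y\cap S|\ge k+1$ of them prefer $p$ to
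the copies of $S$.

(b) Every voter ranks $q'$ immediately below $q$. So $q$ defeats and
outscores $q'$, and the two have the same results against everyone else.
Both defeat $d$. Both also defeat all of $R$, since at most two of the
$|W|\ge8$ voters disagree. If $q$ defeats $p$ too, then $q$ is the Condorcet
winner.

Otherwise $W$ has at most $k+1$ voters of type 1, because these prefer $q$
to $p$ and only $k+1$ voters in $V$ prefer $p$ to $q$. Their elements
therefore miss some $S\in\calS$. In $W$, only type-2 voters prefer $p$ to a
copy of $S$. As $k-1<|W|/2$, both copies defeat $p$. Now $p$, $d$, and all
members of $R$ suffer at least two defeats each, and so score at most
$|C|-3$. Candidate $q$ defeats everyone but $p$, and so scores at least
$|C|-2$.
\end{proof}

\begin{theorem}\label{thm:avdv}
For $0\le\alpha\le1$, \cop\ is resistant to CCAV, DCAV, CCDV, and DCDV.
\end{theorem}

\begin{proof}
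For deleting voters, use the collection $V_0$ of the $n+k+1$ voters of types
1--3, with budget $n-k$. Initially $q$ is the Condorcet winner, since
$n>k+1$ voters rank $q$ first. In the positive case, the chair can leave
exactly $W_Y$ for a witness $Y$, and $p$ becomes the unique winner. In the
negative case, at least $2k+1$ voters remain and all of them rank $d$ last.
So $q$ remains the unique winner by Lemma~\ref{lem:voters}(b).

For adding voters, use the same election and budget, and let the pool
contain the reversal of each vote in $V_0$. Adding the reversal of a vote
changes every pairwise margin exactly as deleting that vote does. So the
chair can reach the same outcomes as before.
\end{proof}

\begin{theorem}\label{thm:pv}
For $0\le\alpha\le1$, \cop\ is resistant to CCPV-TP, CCPV-TE, DCPV-TP, and
DCPV-TE.
\end{theorem}

\begin{proof}
Use all of $V$. Of its $2n+2$ voters, $k+1$ prefer $p$ to $q$, $n-k+1$
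prefer $d$ to $q$, and at most two prefer any other given candidate to $q$.
So $q$ is the Condorcet winner of $(C,V)$, and is the unique winner of any
final that $q$ reaches.

In the positive case, let $V_1=W_Y$ for a witness $Y$. Then $p$ is the
Condorcet winner of $(C,V_1)$. The other part has $n-k$ voters of type 1 and
$n-k+1$ of type 4, so its Condorcet winner is $d$. In the final, $p$ defeats
$d$ by $n+k+1$ votes to $n-k+1$.

In the negative case, it suffices to show that in every partition $q$ is the
unique winner of some part. Suppose first that $q$ defeats $d$ in both
parts. Since $q$ defeats $p$ in $V$, it does so in some part. It is the
Condorcet winner of that part, because every voter who prefers $q$ to $p$
also prefers $q$ to $q'$ and to all of $R$.

Suppose instead that $q$ does not defeat $d$ in, say, $V_2$. Then $q$
defeats $d$ in $V_1$. Also, at least half of $V_2$ is of type 4, so
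$|V_2|\le2(n-k+1)$ and $|V_1|\ge2k$. By Lemma~\ref{lem:voters}(b), $q$ is
the unique winner of $(C,V_1)$.
\end{proof}

Every entry of Table~\ref{tab:main} is now established, which proves
Theorem~\ref{thm:main}.

\section{Conclusions}

All resistance results in the control classification of \cop\ follow from
one gap lemma, three matrices, one partition gadget, and one voter profile.
If the entries of the matrices are read as defeats, ties, and victories, the
elections we build are the same for every $\alpha$. Beyond
$0\le\alpha\le1$, the hardness proofs use the value of $\alpha$ only once,
through the factors $\alpha$ and $1-\alpha$ in the proof of
Theorem~\ref{thm:acu}. The first enforces that every set is hit and the
second limits the number of spoilers. They vanish at exactly the two values
of $\alpha$ for which CC\ACu\ is easy. We have not treated the separate
results of~\cite{source} on bribery and on bounded numbers of candidates or
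voters.

\end{document}
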